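\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A sharp partial regularity of the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the singular set $\Sigma$ of a plurisubharmonic solution of the
complex Monge-Amp\`ere equation with positive H\"older density and with
Laplacian in $L^p$. For every $p>n-1$ the function
$\dist(\cdot,\Sigma)^{-2/n}$ is locally in $L^p$. Thus $\Sigma$ has dimension
at most $2n-2p/n$, and it is empty for $p\geq n(n-1)$. This dimension is attained
for every $n-1<p<n(n-1)$, whereas for $p=n-1$ the singular set can have positive
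Lebesgue measure.
\end{abstract}

\maketitle

\section*{Introduction}

We determine how large the singular set of a solution of the complex
Monge-Amp\`ere equation can be when its Laplacian is in $L^p$. The upper bounds
come from one a priori estimate:

\begin{theorem}
Let $n\geq2$, $q>n-1$, $0<\alpha<1$, and let $\Omega'\Subset\Omega$ be bounded
domains in $\C^n$. Suppose that $u$ is a locally bounded plurisubharmonic
solution of
\begin{equation}\label{ma}
\det\big(u_{z_j\bar z_k}\big)=\psi
\end{equation}
in $\Omega$, where $\psi\in C^\alpha(\bar\Omega)$, $\inf\psi>0$, and that
$\Delta u\in L^q(\Omega)$. Then for every $t>0$ there is a set
$E_t\subset\Omega'$ with
\begin{equation}\label{main}
|E_t|\leq C\,t^{-q}\int_{\{\Delta u>t/C\}}(\Delta u)^q\,d\lambda
\end{equation}
such that for every $y\in\Omega'\setminus E_t$
$$u\in C^{2,\alpha}\quad\text{and}\quad\Delta u\leq C'\qquad
\text{in }B(y,t^{-n/2}).$$
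Here $C$ depends only on $n,q,\alpha,\Omega',\Omega,\inf\psi,\sup\psi$, and $C'$
in addition on $\|\psi\|_{C^\alpha}$, $\|\Delta u\|_{L^q}$ and an upper bound
for $t$.
\end{theorem}

The equation is understood in the sense of \cite{BT1,BT2}, and both $|\cdot|$
and $\lambda$ denote the Lebesgue measure. For $p>1$ the conditions
$\Delta u\in L^p_{loc}$ and $u\in W^{2,p}_{loc}$ are equivalent. Let $\Sigma$ be
the complement in $\Omega$ of the largest open set where $u$ is $C^2$, and let
$\mathcal H^d$ be the Hausdorff measure.

\begin{theorem}
Let $u$ and $\psi$ be as in Theorem 1.

{\rm(i)} If $\Delta u\in L^p(\Omega)$ and $p>n-1$, then
$$\big\|\dist(\cdot,\Sigma)^{-2/n}\big\|_{L^p(\Omega')}
\leq C\,\|\Delta u\|_{L^p(\Omega)},$$
where $C$ depends only on $n,p,\alpha,\Omega',\Omega,\inf\psi,\sup\psi$. In
particular, $\mathcal H^{2n-2p/n}(\Sigma)=0$ for $n-1<p\leq n(n-1)$.

{\rm(ii)} If $\Delta u\in L^{n(n-1)}(\Omega)$, then $\Sigma=\emptyset$ and
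$\sup_{\Omega'}\Delta u$ is bounded in terms of $n,\alpha,\Omega',\Omega$,
$\inf\psi$, $\|\psi\|_{C^\alpha}$ and $\|\Delta u\|_{L^{n(n-1)}}$.

{\rm(iii)} If $\Delta u$ is in weak $L^{n(n-1)}$, then $\Sigma$ is empty or an
analytic subset of $\Omega$ of pure dimension one.
\end{theorem}

For $\psi\in C^{1,1}$ and $p>n(n-1)$ in place of $n(n-1)$, part (ii) is the
theorem of B\l ocki and Dinew \cite{BD}. Wang, Wang and Zhou \cite{WWZ} recently
reached $p=n(n-1)$, also for $\psi\in C^{1,1}$. For $n-1<p<n(n-1)$ they obtained
H\"older estimates for $u$ or its gradient, but no bound for $\Sigma$. The
parallel regularity question for $C^{1,\beta}$ solutions is treated in
\cite{LLZ,DH,JLZ}. Part (ii) is included to show that Theorem 1 contains the
Laplacian estimates of \cite{BD,WWZ}. Our main concern is the range below the
critical exponent.

In that range singularities do occur. The Pogorelov-type solution
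$(1+|z_1|^2)|z'|^{2-2/n}$ from \cite{B} is singular along a line and satisfies
the assumption of (iii). For it and for $q<n(n-1)$, both sides of \eqref{main}
are of order $t^{-n(n-1)}$. Neither the dimension nor the range of $p$ in (i)
can be improved:

\begin{theorem}
{\rm(i)} For every $p$ with $n-1<p<n(n-1)$ there is a continuous solution of
\eqref{ma} with $\psi=1$ and $\Delta u\in L^p$ whose singular set has Hausdorff
dimension $2n-2p/n$.

{\rm(ii)} There is a bounded solution of \eqref{ma} with $0<\psi\in C^\infty$
and $\Delta u\in L^{n-1}$ whose singular set has positive Lebesgue measure.
\end{theorem}

Nowhere smooth solutions with $\Delta u\in L^1$ were constructed by Wang and
Wang \cite{WW}, which covers (ii) for $n=2$. Like them, we accumulate
logarithmic poles. For the real Monge-Amp\`ere equation, see \cite{CM} for the
critical exponent and \cite{M} for partial regularity and Cantor-type examples.
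We do not determine the optimal dependence of $C'$ on $t$ in Theorem 1.

The set $E_t$ will come from the non-contact set of a plurisubharmonic envelope.
Its measure is estimated by a count of Monge-Amp\`ere mass in the spirit of the
holomorphic Morse inequalities \cite{D1}. We use the Kiselman-Legendre transform
\cite{Ki}, whose role in regularization goes back to Demailly (see
\cite{D2,BeD}), and the following two estimates. By Ko\l odziej \cite{K}, for
$0\leq f\in L^2$ on a ball there is a continuous plurisubharmonic $v$ vanishing
on the boundary with
\begin{equation}\label{kol}
\det(v_{z_j\bar z_k})=f,\qquad\sup|v|\leq C\|f\|_{L^2}^{1/n}.
\end{equation}
By Li, Li and Zhang \cite{LLZ}, a solution of \eqref{ma} of class $C^{1,\beta}$,
where
\begin{equation}\label{llz}
1-\frac{\alpha}{n(2+\alpha)-1}<\beta<1,
\end{equation}
is locally $C^{2,\alpha}$, with an interior estimate in terms of
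$\|u\|_{C^{1,\beta}}$, $\|\psi\|_{C^\alpha}$ and $\inf\psi$.

\section*{Proof of Theorem 1}

The letters $C,C_0,C_1$ stand for constants depending on the same quantities as
$C$ in the theorem, while $C'$ may also depend on $\|\psi\|_{C^\alpha}$ and
$\|\Delta u\|_{L^q}$. We write $B_R=B(0,R)$ and $\Delta u=\sum u_{j\bar j}$. A
covering argument and the rescaling $u(x+Rz)/R^2$, which multiplies $t$ by a
constant, reduce the theorem to the case where $\Omega'=B_{1/4}$, $\Omega=B_3$
and $u$ is defined near $\bar B_3$.

For a bounded plurisubharmonic $v$ let $\MA(v)$ be its Monge-Amp\`ere measure,
normalized as in \eqref{ma}, and let $Hv$ be the density of the absolutely
continuous part of $(v_{j\bar k})$. Besides the comparison principle and the
convergence theorems of \cite{BT2} we need two facts.

(a) If $v\leq v'$ then $\MA(v)\leq\MA(v')$ on $\{v=v'\}$ (see \cite{GZ}).

(b) The absolutely continuous part of $\MA(v)$ has density $\det Hv$. Indeed,
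by \cite{GLZ}, $\MA(v)\geq f\,d\lambda$ if and only if
$\sum a^{j\bar k}v_{j\bar k}\geq nf^{1/n}$ for all constant positive matrices
$(a^{j\bar k})$ of determinant one.

In particular $\det Hu=\psi$ a.e. Since $u_{j\bar k}\in L^q$, mollification
shows that the currents $(dd^cu)^k$, $k\leq n-1$, are given by the pointwise
formulas.

Fix a smooth probability density $\varrho(\zeta)=f(|\zeta|^2)$, with $f$
nonincreasing, positive on $[0,1)$ and zero on $[1,\infty)$. Put
$\tilde\varrho(\zeta)=\int_{|\zeta|^2}^\infty f\leq\varrho(\zeta)$ and
$v_r(z)=\int v(z+r\zeta)\varrho\,d\lambda(\zeta)$. Integration by parts gives
\begin{equation}\label{nu}
\begin{gathered}
\nu_v(z,r):=r\partial_rv_r(z)=2r^2\int\Delta v(z+r\zeta)\tilde\varrho\,
d\lambda(\zeta),\\
v_r(z)-v(z)=\int_0^r\nu_v(z,r')\frac{dr'}{r'}.
\end{gathered}
\end{equation}
Thus $(v_r-v)/r^2$ tends a.e. to a positive multiple of $\tr Hv$. Using this in
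a countable dense set of linear coordinate systems we obtain:

(c) If $g\geq0$ is locally a difference of bounded plurisubharmonic functions,
then $Hg\geq0$ a.e. on $\{g=0\}$.

For holomorphic $\sigma$ the function
$v_{|e^\sigma|}(z)=\int v(z+e^\sigma\zeta)\varrho\,d\lambda(\zeta)$ is
plurisubharmonic. In particular $v_r(z)$ is convex in $\log r$, and Kiselman's
minimum principle \cite{Ki} gives:

(d) For $a,\rho>0$ the function
$\inf_{0<r\leq\rho}\big(v_r+a\log(\rho/r)\big)$ is plurisubharmonic. It is also
continuous, since the infimum is attained in a fixed compact range of $r$.

Set $U(z,s)=u_{e^s}(z)$. With $r=e^s$ we have $U_s=\nu_u$ and
\begin{equation}\label{uss}
U_{ss}=4r^2\int\sum_{j,k}u_{j\bar k}(z+r\zeta)\zeta_j\bar\zeta_k\,
\varrho\,d\lambda(\zeta)>0.
\end{equation}
If $s(\cdot)$ is a smooth function and $\sigma$ is the affine holomorphic
function such that $\re\sigma$ is the first order Taylor polynomial of $s$ at
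$z$, then at $z$
\begin{equation}\label{chain}
H\big[U(\cdot,s(\cdot))\big]=H\big[U(\cdot,\re\sigma)\big]+U_s\,Hs.
\end{equation}

We begin with H\"older continuity. A more precise exponent is found in
\cite{WWZ} by another method.

\begin{lemma}
There is $\kappa=\kappa(n,q)\in(0,1)$ such that $u_r-u\leq C'r^\kappa$ in
$\bar B_1$ for $0<r\leq1$. In particular $u$ is continuous there.
\end{lemma}

\begin{proof}
We may assume that $q\leq n$ and, by \eqref{nu}, that $r$ is small. Let
$\theta=(q-n+1)/q$, $b=(q-n+1)/2$ and
$$\phi(z)=|z|^2+\int_{B_3}|z-y|^{2b}(\Delta u(y))^q\,d\lambda(y)-C'.$$
This function is continuous and plurisubharmonic, and we choose $C'$ so that
$-C'\leq\phi\leq0$ in $B_3$. Use $\Delta u\leq T+T^{1-q}(\Delta u)^q$ with
$T=r^{\theta-2}$, and $H|z|^{2b}\geq b^2|z|^{2b-2}I$. For a.e. $z\in B_2$ and
all $r\leq1$ this gives
$$\nu_u(z,r)\,I\leq Cr^\theta\Big(1+r^{2b-2}\int_{B(z,r)}(\Delta u)^q\,
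d\lambda\Big)I\leq Cr^\theta H\phi(z).$$
For $\rho\leq1/2$ put $d=1-|z|^2/4$, $r(z)=\rho\,d^{2/\theta}$, and let
$\tilde u(z)=u_{r(z)}(z)$ in $B_2$, $\tilde u=u$ elsewhere. Since
$H\log r\geq-Cd^{-2}I$, \eqref{chain} shows that
$v=\tilde u+C\rho^\theta\phi$ is plurisubharmonic in $B_2$. Moreover
$\tilde u\geq u$ and $\limsup_{z\to z_0}\tilde u(z)\leq u(z_0)$ for
$z_0\in\partial B_2$, so $v$ is plurisubharmonic in $B_3$.

The set $E=\{v>u+\rho\}$ lies in $B_2\cap\{u_\rho-u>\rho\}$, and so
$|E|\leq C'\rho$ by \eqref{nu}. Let $\phi_1$ solve \eqref{kol} in $B_3$ with
right-hand side $\psi1_E$. On $\{v+\phi_1-\rho>u\}\subset E$ we have
$\MA(v+\phi_1)\geq\MA(u)$, so this set is empty by the comparison principle.
Hence $\tilde u-u\leq C'(\rho^\theta+\rho^{1/2n})$. It remains to note that
$r(z)\geq\rho/C$ in $\bar B_1$.
\end{proof}

For a quadratic $u$ one has $U_{ss}=2U_s$. A definite failure of this identity
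gives a strict gain in the concavity of $\det^{1/n}$.

\begin{lemma}
For $\gamma_0>1/2$ there is $\theta=\theta(n,\gamma_0)>0$ with the following
property. If $U_s\geq\gamma_0U_{ss}$ at $(z,s)$, and $\sigma$ is holomorphic
with $\sigma(z)=s$, then
$$\det H\big[U(\cdot,\re\sigma)\big](z)\geq(1+\theta)\inf_{B(z,e^s)}\psi.$$
\end{lemma}

\begin{proof}
Put $A(\zeta)=Hu(z+e^s\zeta)$. The matrix in question is
$S=\int Q\varrho\,d\lambda$, where $Q(\zeta)$ is the pull-back of $A(\zeta)$ by
the Jacobian $J(\zeta)=I+\zeta b^T$ and $b=e^s\partial\sigma(z)$. Note that
$\det Q=|1+b\cdot\zeta|^2\det A$.

Suppose that the lemma fails along a sequence of such data, so that
$\det S\leq(1+o(1))\det A(\zeta)$ for a.e. $|\zeta|<1$. The matrices
$M=S^{-1/2}QS^{-1/2}$ satisfy
$$\tfrac1n\tr M\geq(\det M)^{1/n}\geq(1-o(1))|1+b\cdot\zeta|^{2/n},
\qquad\int\tfrac1n\tr M\,\varrho\,d\lambda=1.$$
By subharmonicity, $\int|1+b\cdot\zeta|^{2/n}\varrho\,d\lambda$ is a strictly
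increasing function of $|b|$, equal to $1$ at $0$. Therefore $b\to0$. It follows
that both $\frac1n\tr M$ and $(\det M)^{1/n}$ tend to $1$ in $L^1(\varrho)$.
Hence $M\to I$ in measure, and then in $L^1(\varrho)$ because $|M|\leq\tr M$.
Since $J\to I$ uniformly, $(A-S)/\tr S\to0$ in $L^1(\varrho)$. Now
\eqref{nu}, \eqref{uss} and
$\int\zeta_j\bar\zeta_k\varrho\,d\lambda=\delta_{jk}\int\tilde\varrho\,d\lambda$
give $U_s/U_{ss}\to1/2$, a contradiction.
\end{proof}

The next statement plays the role of Pogorelov's estimate. For estimates of
this type for classical solutions see \cite{CHS,NA}.

\begin{proposition}
There is $\ep_0=\ep_0(n,q,\alpha)\in(0,1)$ with the following property. Let
$\mathcal O\subset B_1$ be open, $\tau>0$, and let $h\in C(\bar{\mathcal O})$
satisfy
$$h\leq1\text{ in }\mathcal O,\qquad h\leq0\text{ on }\partial\mathcal O,\qquad
u+\tau h\text{ is plurisubharmonic in }\mathcal O.$$
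If $h\geq1-\ep_0$ in $B(y,2R)\subset\mathcal O$, then $u\in C^{2,\alpha}$ and
$\Delta u\leq C'$ in $B(y,R)$, where $C'$ depends also on lower bounds for
$\tau$ and $R$.
\end{proposition}

\begin{proof}
Fix $\beta$ as in \eqref{llz} and $\gamma_0$ with $1/2<\gamma_0<1/(1+\beta)$.
Put
$$\ep_0=\kappa\Big(\frac1{1+\beta}-\gamma_0\Big),\qquad
\gamma(z)=\gamma_0+\frac{1-h(z)}\kappa.$$
For $s_0<0$ and $\ell\geq\ell_0$, with $s_0$ and $\ell_0$ to be chosen, set
$$G(z,\ell)=\min_{s\leq s_0}\big(e^\ell(U(z,s)-u(z))-s\big).$$
By Lemma 1, $G\leq\ell/\kappa+C'-s_0$. As $\Delta u\geq n\psi^{1/n}$, we have
$U_s(z,s_0)\geq e^{2s_0}/C$. So for large $\ell_0$ the minimum is attained at the
unique $s=s(z,\ell)<s_0$ with $U_s=e^{-\ell}$. This $s$ is smooth, and
differentiation gives
\begin{equation}\label{gl}
G_\ell-G_{\ell\ell}=-\partial_\ell s=U_s/U_{ss}.
\end{equation}

For $\ep>0$ the function $G(z,\ell)-\gamma(z)\ell-\ep e^\ell$ attains its maximum
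over $\bar{\mathcal O}\times[\ell_0,\infty)$. Suppose that this happens at an
interior point $(z,\ell)$. Then $G_\ell=\gamma(z)+\ep e^\ell$ and
$G_{\ell\ell}\leq\ep e^\ell$, so $U_s\geq\gamma_0U_{ss}$ by \eqref{gl}. Consider
the smooth function
$$V=u+e^{-\ell}G(\cdot,\ell)=U(\cdot,s(\cdot,\ell))-e^{-\ell}s(\cdot,\ell).$$
By \eqref{chain} and Lemma 2, $HV(z)>0$ and
$$\det HV(z)\geq(1+\theta)\inf_{B(z,e^{s_0})}\psi.$$
On the other hand, with $\delta=\ell e^{-\ell}/(\kappa\tau)$ the function
$V+\delta(u+\tau h)-(1+\delta)u$ has a local maximum at $z$. This forces
$\det HV(z)\leq(1+\delta)^n\psi(z)$: otherwise, after subtracting a small
multiple of $|\cdot-z|^2$ from $V$, we would violate the comparison principle in
a small ball. The two inequalities are incompatible if first $-s_0$ and then
$\ell_0$ are chosen large.

Hence the maximum is attained where $\ell=\ell_0$ or $z\in\partial\mathcal O$. In
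the latter case $\gamma(z)\geq1/\kappa$, so in both cases the maximum is at most
$C'$. Letting $\ep\to0$ we get, for $z\in B(y,2R)$,
$$-s(z,\ell)\leq G(z,\ell)\leq C'+\frac\ell{1+\beta}.$$
Since $\nu_u(z,e^{s(z,\ell)})=e^{-\ell}$ and $\nu_u$ increases in $r$, this means
that $\nu_u(z,r)\leq C'r^{1+\beta}$. Thus
$\int_{B(z,r)}\Delta u\,d\lambda\leq C'r^{2n-1+\beta}$, and the Newtonian
potential of $\Delta u|_{B(y,2R)}$ is bounded in $C^{1,\beta}$. In $B(y,2R)$ this
potential differs from $u$ by a harmonic function whose complex Hessian is
bounded in $L^q$, hence with all derivatives in smaller balls. So, after
subtracting a pluriharmonic function, $u$ is bounded in
$C^{1,\beta}(B(y,3R/2))$, and \cite{LLZ} applies.
\end{proof}

We can now prove the theorem. Since $\Delta u\geq n\psi^{1/n}$, for bounded $t$
one can take $E_t=\Omega'$. So assume that $\rho:=t^{-n/2}\leq1/50$. Fix
$\gamma>\max\{1/\kappa,\,n/(q-n+1)\}$ and put
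$$c=t\rho^2=t^{1-n},\qquad a=\frac{\ep_0c}{12\gamma},\qquad a_k=ae^{-k}
\quad(k=0,1,\dots).$$
Let $F(z)$ be the supremum of the mean values of $\Delta u$ over $B(z,r)$,
$r\leq1$. By \eqref{nu},
\begin{equation}\label{max}
u_r-u\leq C_0r^2F.
\end{equation}
Set $Z=\{z\in B_1:F>\delta t\}$. The small constant $\delta=1/C$ will be subject
to finitely many conditions below.

\medskip\noindent{\it An obstacle problem.} Choose cut-off functions
$\chi\in C_0^\infty(B_{2/3})$ and $\eta\in C_0^\infty(B_1)$ with values in
$[0,1]$, such that $\chi=1$ in $B_{1/2}$ and $\eta=1$ in $B_{5/6}$. Define
$$V_k=\inf_{0<r\leq\rho}\big(u_r+a_k\log(\rho/r)\big),\qquad
G_k=\frac{V_k-u}{a_k}\geq0,$$
$$w_k=G_k-\gamma k-1+\gamma\log\eta,\qquad w=\max\{0,w_0,w_1,\dots\},\qquad
\Phi=u+c\chi-aw.$$
The term $aw$ is there to compensate for the points where $u$ is far below
$u_\rho$. By Lemma 1, $G_k\leq k/\kappa+\text{const}$. Hence only finitely many
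$w_k$ matter, and $w$ is continuous with compact support in $\{\eta>0\}$. By
(d), $A(u+|z|^2)-\Phi$ is plurisubharmonic for a large $A$, whose size will be
irrelevant.

Put $Y=C_0\rho^2F/a$, which is a fixed multiple of $F/t$. Consider a point where
$w_k\geq0$. Taking $r=\rho$ in \eqref{max} we get $1\leq G_k\leq Ye^k$. Taking
then $r=\rho(Ye^k)^{-1/2}$ we get $G_k\leq1+\frac12\log(Ye^k)$. Therefore
$e^{(2\gamma-1)k}\eta^{-2\gamma}\leq Y$, and so
\begin{equation}\label{wk}
Y\geq1,\qquad e^k\leq Y^{1/\gamma},\qquad\eta^{-2}\leq Y^{1/\gamma}
\qquad\text{on }\{w_k\geq0\}.
\end{equation}
In particular, for small $\delta$ we have $w=0$ outside $Z$.

Let $P$ be the largest plurisubharmonic function in $B_1$ with $P\leq\Phi$, and
let $D=\{P=\Phi\}$. The measure $\MA(P)$ is carried by $D$, see \cite{BT2}. We
will show that $E_t=B_{1/4}\setminus(D\setminus Z)$ has the required properties.

\medskip\noindent{\it The measure of $E_t$.} We have $P\leq u$ near
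$\partial B_1$, and $P\geq u+A(|z|^2-1)$ for large $A$. Thus $\max\{P+\ep,u\}$
agrees with $P+\ep$ near $\partial B_1$, while $\max\{P,u\}$ agrees there with
$u$. By Stokes' theorem, letting $\ep\to0$,
\begin{equation}\label{mass}
\int_{B_1}\MA(P)\geq\int_{B_1}\psi\,d\lambda
=\int_{B_1}\det H(u+c\chi)\,d\lambda.
\end{equation}
The equality holds because $\int(dd^cu)^k\wedge(dd^c\chi)^{n-k}=0$ for $k<n$.

The inequality $P+(A(u+|z|^2)-\Phi)\leq A(u+|z|^2)$ is an equality on $D$. So by
(a), $\MA(P)\leq A^n\MA(u+|z|^2)$, and the latter measure is absolutely
continuous. By (b), $\MA(P)=1_D\det HP\,d\lambda$. By (c), a.e. on $D$,
\begin{align*}
HP&\leq H(u+c\chi)&&\text{where }w=0,\\
HP&\leq(1+e^k)Hu+Cc\,\eta^{-2}I&&\text{where }w=w_k.
\end{align*}
In the second line we used $aG_k=e^k(V_k-u)$ and $HV_k\geq0$. Since
$c^jt^{n-j}\leq1$ for $j\geq1$, a.e. on $Z$
$$\det(Hu+cI)\leq\psi+C\sum_{j=1}^nc^jF^{n-j}\leq C(F/t)^{n-1}.$$
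Together with \eqref{wk} and $n-1+n/\gamma\leq q$ this shows that, a.e. on $Z$,
$$1_D\det HP+|\det H(u+c\chi)|\leq C(F/t)^q.$$
On $D\setminus Z$ we have $\det HP\leq\det H(u+c\chi)$. Hence \eqref{mass} yields
$$\int_{B_1\setminus(D\cup Z)}\det H(u+c\chi)\,d\lambda\leq
C\int_Z(F/t)^q\,d\lambda.$$
Outside $Z$ we have $\Delta u\leq\delta t$ a.e., so
$Hu\geq\psi\,\delta^{1-n}c\,I$. For small $\delta$ the integrand on the left is
therefore at least $2^{-n}\psi$, and we get $|E_t|\leq C\int_Z(F/t)^q\,d\lambda$.
On $Z$ the function $F$ is at most twice the maximal function of
$\Delta u\,1_{\{\Delta u>\delta t/2\}}$. As $q>1$, the Hardy-Littlewood
inequality gives \eqref{main}.

\medskip\noindent{\it Regularity near $D\setminus Z$.} By (d) the function
$$\tilde P=\inf_{0<r\leq\rho}\Big(P_r+\frac a2\log\frac\rho r\Big)$$
is continuous and plurisubharmonic near $\bar B_{3/4}$. We claim that
\begin{equation}\label{up}
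\tilde P\leq u+c+6\gamma a\ \text{ in }\bar B_{3/4},\qquad
\tilde P\leq u+6\gamma a\ \text{ on }\partial B_{3/4}.
\end{equation}
Fix $z\in\bar B_{3/4}$ and choose $k$ maximizing $G_k(z)-2\gamma k$. At $z$ we
then have $G_k\geq2\gamma k$ and $G_{k+1}\leq G_k+2\gamma$. Let $r$ realize the
infimum defining $V_{k+1}(z)$, and put $W=u_r(z)-u(z)$, $L=\log(\rho/r)$. Then
$$\frac{eW}{a_k}+L=G_{k+1}\leq G_k+2\gamma\leq\frac W{a_k}+L+2\gamma.$$
Thus $W\leq2\gamma a_k$ and $L\leq G_k+2\gamma$. Since $(V_k)_r\geq V_k$ and
$\eta=1$ in $B(z,r)$,
$$(w_k)_r(z)\geq G_k-\frac W{a_k}-\gamma k-1\geq\frac{G_k}2-2\gamma-1\geq
\frac L2-3\gamma-1.$$
Averaging $P\leq u+c\chi-aw_k$ we obtain
$$\tilde P(z)\leq P_r(z)+\frac{aL}2\leq u(z)+W+c\chi_r(z)+(3\gamma+1)a,$$
and \eqref{up} follows.

Now let $y\in B_{1/4}\cap D\setminus Z$. The function $g=u+c-P$ is nonnegative in
$B_{1/2}$ and vanishes at $y$. By \eqref{max}, for $r\leq8\rho$
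$$g_r(y)+\big(P_r(y)-P(y)\big)=u_r(y)-u(y)\leq C\delta c,$$
and both terms on the left are nonnegative. By convexity in $\log r$ we also get
$\nu_P(y,4\rho)\leq C\delta c$. Let $x\in B(y,2\rho)$. The kernels $\varrho$ and
$\tilde\varrho$ at scale $\rho$ around $x$ are dominated by a constant times the
same kernels at scale $4\rho$ around $y$. Hence
$$g_\rho(x)\leq C\delta c,\qquad\nu_P(x,\rho)\leq C\delta c.$$
If $C\delta c\leq a/2$, the infimum defining $\tilde P(x)$ is attained at
$r=\rho$, and
$$\tilde P(x)=P_\rho(x)=u_\rho(x)+c-g_\rho(x)\geq u(x)+c-C\delta c.$$
For small $\delta$ the function $h=(\tilde P-u-6\gamma a)/c$ is therefore at least
$1-\ep_0$ in $B(y,2\rho)$. By \eqref{up}, the Proposition applies with
$\mathcal O=B_{3/4}$, $\tau=c$ and $R=\rho$. \qed

\section*{Proof of Theorem 2}

For $n-1<q<p$ let $e(t)$ be the right-hand side of \eqref{main}. By Fubini's
theorem,
\begin{equation}\label{fub}
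\int_0^\infty t^{p-1}e(t)\,dt\leq C\|\Delta u\|_{L^p}^p.
\end{equation}

(i) We have $\Omega'\cap\{\dist(\cdot,\Sigma)^{-2/n}>t\}\subset E_t$, so the
estimate follows from \eqref{fub}. It implies that
$|\Omega'\cap\{\dist(\cdot,\Sigma)<r\}|=o(r^{2p/n})$. Compact subsets of
$\Sigma$ are thus covered by $o(r^{2p/n-2n})$ balls of radius $r$.

(ii) Let $p=n(n-1)$. We keep the normalization $\Omega=B_3$ and use Theorem 1
with $\Omega'=B_2$. Given $\ep>0$, by \eqref{fub} we can find $t\geq1$, bounded
above in terms of $\ep$ and the data, with
$|E_t|\leq\ep t^{-p}=\ep\rho^{2n-2}$, where $\rho=t^{-n/2}$. Put
$$S=\{x\in\bar B_1:B(x,\rho)\subset E_t\}.$$
On $\bar B_1\setminus S$ we have $\Delta u\leq C'$, hence $Hu\geq I/C'$. A
maximal $\rho$-separated subset $x_1,\dots,x_N$ of $S\setminus B_{1/2}$ has
$N\leq C\ep\rho^{-2}$. With $\chi$ as before, set
$$h=\chi+C_1\rho^2\sum_{i=1}^N\log\frac{\rho^2+|z-x_i|^2}5.$$
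The complex Hessian of $\rho^2\log(\rho^2+|z-x_i|^2)$ is at least $I/4$ on
$B(x_i,\rho)$. So for large $C_1$ we have $Hh\geq0$ on $S$, and $Hh\geq-CI$
everywhere. Hence $u+\tau h$ is plurisubharmonic in $B_1$ for some
$\tau\geq1/C'$. Also $h\leq\chi$ in $\bar B_1$ and $h\geq1-C\ep$ in $B_{1/4}$.
For small $\ep$ the Proposition gives the regularity and the estimate in
$B_{1/8}$.

(iii) Now $e(t)=O(t^{-n(n-1)})$, so $\mathcal H^2$ is locally finite on $\Sigma$.
We claim that for $\mathcal O\Subset B_1$ and $f$ holomorphic near
$\bar{\mathcal O}$, the maximum of $|f|$ over $\Sigma\cap\bar{\mathcal O}$ is
attained on $\partial\mathcal O$. If not, some $\phi=A|f|^2-A'$ with $A>0$ is
negative on $\Sigma\cap\partial\mathcal O$ and has maximum $1-\ep_0/2$ on
$\Sigma\cap\bar{\mathcal O}$. Subtracting from $\phi$ a suitable nonnegative test
function supported outside $\Sigma$, we get $h$ with $h\leq1$ in $\mathcal O$ and
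$h\leq0$ on $\partial\mathcal O$. Outside $\Sigma$ the function $u$ is $C^2$ and
strictly plurisubharmonic, so $u+\tau h$ is plurisubharmonic for small $\tau$.
By the Proposition the maximum point is not in $\Sigma$, a contradiction.

The rest is classical. As $\mathcal H^3(\Sigma)=0$, through a given point of
$\Sigma$ there is a complex hyperplane meeting $\Sigma$ in a set of zero length
\cite{Sh}. So in suitable coordinates the point has a neighborhood
$D_1\times D'$, the product of a disc and a ball, with
$\Sigma\cap(\bar D_1\times\partial D')=\emptyset$. The projection $z_1$ of
$X=\Sigma\cap(D_1\times D')$ to $D_1$ is proper. It is onto, by the claim applied
to the functions $1/(z_1-\text{const})$, and by the claim polynomials form a
maximum modulus algebra on $X$ over $D_1$. Almost all fibers are finite, since
$\mathcal H^2(X)<\infty$. By the theorem on maximum modulus algebras with finite
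fibers \cite[Chapter 11]{AW}, the fibers have bounded cardinality and, off a
discrete subset of $D_1$, $X$ is locally a union of holomorphic graphs. Their
symmetric functions are bounded and extend to $D_1$. As $X$ has no isolated
points, it is an analytic curve. \qed

\section*{Proof of Theorem 3}

We write $m=n-1$ and $z=(z_1,z')\in\C\times\C^m$.

(i) Put $d=2m-2p/n$, so that $0<d<2m(1-1/n)$. For a large integer $N$ let
$\mu=N^{-1/d}$. The ball $\{|z'|<1/2\}$ contains $N$ disjoint closed balls
$\bar B(a_i,\ell)$ with $\ell$ comparable to $N^{-1/2m}$. By the bound on $d$ we
can fix $N$ so that $\mu^{1-1/n}<\ell$. There is then a smooth radial $\varphi$,
supported in $\bar B(0,\ell)$, such that $|z'|^2+\varphi$ is strictly
plurisubharmonic and equals $\mu^{-2/n}|z'|^2+\text{const}$ in $B(0,\mu)$.
Indeed, its derivative with respect to $\log|z'|^2$ only has to increase from
$\mu^{2-2/n}$ to $\ell^2$.

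Let $N_k=N-1$ if $k$ is a square, and $N_k=N$ otherwise. The unit ball of $\C^m$
is of generation $0$, and a ball $B(b,\mu^k)$ of generation $k$ contains the
balls $B(b+\mu^ka_i,\mu^{k+1})$, $i\leq N_k$, of generation $k+1$. Let $K$ be the
resulting Cantor set and $\delta(z')=\dist(z',K)$. Since
$N_0\cdots N_{k-1}=\mu^{-kd+o(k)}$, the Hausdorff dimension of $K$ is $d$.
Moreover,
\begin{equation}\label{lp}
\int_{|z'|<1}\delta^{-2p/n}\,d\lambda\leq C\sum_kN_0\cdots N_{k-1}\,\mu^{kd}
\leq C\sum_k(1-1/N)^{\sqrt k}<\infty.
\end{equation}
Starting with $v_0=|z'|^2$, define
$$v_{k+1}=v_k+\mu^{k(2-2/n)}\sum_b\sum_{i\leq N_k}
\varphi\big(\mu^{-k}(z'-b)-a_i\big),\qquad g_k=1/\det Hv_k,$$
where $b$ runs over the centers of generation $k$. On each ball of generation
$k$ the function $v_k-\mu^{-2k/n}|z'|^2$ is affine. Thus $v_k\to v$ and
$g_k\to g$ uniformly, and $g=0$ on $K$. By self-similarity, with
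$\delta_k=\max\{\delta,\mu^k\}$ and constants independent of $k$,
\begin{gather*}
Hv_k\approx\delta_k^{-2/n}I,\qquad|D^3v_k|\leq C\delta_k^{-1-2/n},\\
g_k\approx\delta_k^{2-2/n},\qquad|D^jg_k|\leq C\delta_k^{2-2/n-j}\quad(j=1,2).
\end{gather*}

For small $\ep$, $|s|\leq\ep$ and large $A$ put
$$u^s=Av(z')+A^{-m}g(z')\big((1-s)|z_1|^2+s\big).$$
Replace for a moment $v,g$ by $v_k,g_k$. The $(1,\bar1)$ entry of the complex
Hessian is then $A^{-m}(1-s)g_k$, and its Schur complement lies between
$(1\pm CA^{-n})AHv_k$. Letting $k\to\infty$ we see that $u^s$ is plurisubharmonic
in $B_1$ and that $\MA(u^s)$ has density $(1-s)(1+O(A^{-n}))$. Let $u$ be the
continuous solution of \eqref{ma} in $B_1$ with $\psi=1$ and boundary values
$u^0$ \cite{BT1}. If $A$ is large in terms of $\ep$, the comparison principle
gives $u^{-\ep}\leq u\leq u^\ep$. Therefore
\begin{equation}\label{trap}
|u-u^0|\leq\ep A^{-m}g.
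\end{equation}
We restrict $u$ to $\Omega=\{|z_1|<1/2,\ |z'|<1/2\}$. On $\C\times K$ it does not
depend on $z_1$, so it is not $C^2$ near any point of this set.

Take $(b_1,b)\in\Omega$ with $b\notin K$. Put $\theta=A^{-m}g(b)$ and choose a
complex linear $T$ such that $Av(b+T\zeta')$ has complex Hessian $\theta I$ at
$0$. The singular values of $T$ are comparable to $A^{-n/2}\delta(b)$, and
$|\det T|^2=\theta^n$. Hence $\hat u(\zeta)=u(b_1+\zeta_1,b+T\zeta')/\theta$
solves \eqref{ma} with $\psi=1$ in $B_{1/4}$. By \eqref{trap} and Taylor's
formula, up to a pluriharmonic polynomial,
$$\big|\hat u-|\zeta|^2\big|\leq2\ep+CA^{-n/2}.$$
The function $\hat u$ is a viscosity solution \cite{W}. By Savin's small
perturbation theorem \cite{Sa}, if the right-hand side above is below a
dimensional constant, then $\hat u$ is $C^2$ near $0$ and $H\hat u(0)\leq2I$. We
fix $\ep$ and $A$ accordingly. Then $\Sigma=\Omega\cap(\C\times K)$, which has
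dimension $d+2=2n-2p/n$, and $\Delta u\leq C\delta^{-2/n}$ outside $\Sigma$.

It remains to check that the measure $\Delta u$ does not charge $\Sigma$. Let
$B(b,\mu^k)$ be a ball of generation $k\geq1$. By \eqref{trap}, on
$\{|z_1|<2/3\}\times B(b,\mu^k)$ the function $u$ is affine up to
$O(\mu^{k(2-2/n)})$. Testing with a cut-off function, the mass of $\Delta u$ on
$\{|z_1|<1/2\}\times B(b,\mu^k/2)$ is $O(\mu^{k(2m-2/n)})$. At most $\mu^{-kd}$
such sets cover $\Sigma$, and the total mass $O(\mu^{2k(p-1)/n})$ tends to $0$.
Now $\Delta u\in L^p(\Omega)$ by \eqref{lp}.

\medskip
(ii) Let $\Omega=\{1<|z|<2\}$ and $s=\log(|z'|^2/|z_1|^2)$. For increasing convex
$\phi$ the function $|z_1|^2e^{\phi(s)}$ is plurisubharmonic. Off the $z_1$-axis
its Monge-Amp\`ere density is $e^{n\phi-ms}(\phi')^{m-1}\phi''$. For
$0\leq\delta<1/2$ put $Q(y)=y^m(1-y)-\delta^m(1-\delta)$, and let $y(s)$,
$s\leq0$, solve
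$$y'=y^{1-m}Q(y),\qquad y(0)=1/2.$$
Then $y$ is increasing and $y(-\infty)=\delta$. The function
$\phi=\frac1n(ms-\log Q(y))$ satisfies $\phi'=y$, so
$u^\delta=|z_1|^2e^{\phi(s)}$ has density $1$. For $\delta=0$ we get $|z|^2$. For
$\delta>0$ the function $u^\delta$ vanishes on the axis. As it is bounded,
neither $\MA(u^\delta)$ nor $\Delta u^\delta$ charges the axis.

When $\delta\to0$, $u^\delta\to|z|^2$ smoothly off the axis. Since $\phi$ is
increasing, also $u^\delta\leq(1+o(1))|z|^2$. For $0<R<1$ let
$f=\xi(s)(u^\delta-|z|^2)$, where the cut-off function $\xi$ equals $1$ for
$|z'|\leq R|z_1|/2$ and $0$ for $|z'|\geq R|z_1|$. Given $R$ and $j$, for small
$\delta>0$ the function $|z|^2+f$ is nonnegative and plurisubharmonic, its density
is $1+\varphi$ with $\varphi$ smooth, and
\begin{equation}\label{cone}
f\leq2^{-j}|z|^2,\qquad\|\varphi\|_{C^j(\bar\Omega)}\leq2^{-j-1},\qquad
\int_\Omega|\Delta f|^m\,d\lambda\leq CR^2.
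\end{equation}
Only the last inequality needs a proof. In the coordinates $(z_1,z'/z_1)$ one
finds that $\Delta u^\delta\leq C(1+e^{-s}X)$, where
$$0\leq X=\big(e^\phi(y+m-1)\big)'\leq Cy.$$
The volume element is comparable to $e^{ms}ds$, and with $s_0=\log R^2$
$$\int_{-\infty}^{s_0}X^m\,ds\leq C\,y(s_0)^{m-1}\big(y(s_0)+m-1\big)\leq
Cy(s_0)\leq CR^2$$
for small $\delta$. This proves \eqref{cone}.

Choose a closed nowhere dense set $K\subset\mathbb P^m$ of positive measure, and
lines $L_1,L_2,\ldots\in\mathbb P^m\setminus K$ forming a discrete set whose
closure contains $K$. Surround them by disjoint closed cones of apertures
$R_j\leq2^{-j}$, and let $f_j,\varphi_j$ be the corresponding unitary rotations
of the functions in \eqref{cone}. The plurisubharmonic functions
$(1+2^{-k})|z|^2+\sum_{j\leq k}f_j$ decrease to $u=|z|^2+\sum_jf_j\geq0$. By the
convergence theorem and the Chern-Levine-Nirenberg inequality, $u$ solves
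\eqref{ma} with the smooth positive density $\psi=1+\sum\varphi_j$. By
\eqref{cone}, $\Delta u\in L^m(\Omega)$. Finally, $u$ vanishes on each $L_j$, so
$L_j\cap\Omega\subset\Sigma$. Being closed, $\Sigma$ contains the part in
$\Omega$ of the cone over $K$. \qed

\end{document}
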